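\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{add}[thm]{Addendum}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{MainTh}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{Not}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rks}{Remarks}

\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\CO}{CO}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\fb}{\mathfrak{b}}
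\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title{The symplectic Gysin sequence and the quantum Euler class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perutz's symplectic Gysin sequence computes the Floer cohomology of the Lagrangian correspondence attached to an $S^k$-fibred coisotropic submanifold, provided the correspondence is monotone with minimal Maslov index at least $k+1$. We prove the sequence for every minimal Maslov index $\geq 2$, with the Euler class replaced by a quantum deformation. The fibres need only be homology spheres, and the third map is the geometric one predicted by Perutz. Granting the standard formal properties of bulk-deformed Floer theory, we also treat self-Floer cohomology without monotonicity: the correspondence is unobstructed after a bulk deformation of the reduced space, and the sequence persists.
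\end{abstract}
\maketitle

\section{Introduction}

\subsection{Coisotropic submanifolds fibred in homology spheres}
Fix a commutative ring $R\neq 0$. Our data throughout are
\begin{itemize}
\item a compact symplectic manifold $(M^{2n},\omega_M)$, closed or with convex contact-type boundary, and a closed connected symplectic manifold $(N^{2(n-k)},\omega_N)$, where $k\geq 1$;
\item a closed codimension $k$ submanifold $V$ of the interior of $M$, and a fibre bundle $\rho\colon V\to N$ with $\omega_M|_V=\rho^*\omega_N$, whose fibre $F$ satisfies $H^*(F;R)\cong H^*(S^k;R)$;
\item if $2\neq 0$ in $R$, an orientation of $V$, an oriented vector bundle $E\to M$, and a spin structure on $TV\oplus E|_V$.
\end{itemize}
Thus $V$ is coisotropic with reduction $N$. Examples are vanishing cycles of Morse--Bott degenerations, and free zero-levels of moment maps for $\mathrm{U}(1)$, $\mathrm{SU}(2)$ or, if $\frac12\in R$, $\mathrm{SO}(3)$.

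Write $M_-=(M,-\omega_M)$. The graph of $\rho$ is a Lagrangian submanifold
\[ L=\widehat V\subset X:=M_-\times N. \]
For $\mu\in\aut(N,\omega_N)$ put $L_\mu=(\id\times\mu)L$. The problem is to express $\HF^*(L,L_\mu)$ in terms of the fixed-point Floer cohomology $\HF^*(\mu)$. Both groups are taken over the universal Novikov ring $\Lambda$ of series $\sum a_jt^{r_j}$ with $a_j\in R$ and $r_j\to\infty$.

\subsection{Statement of results}
The following is the usual condition under which the two groups are defined.

\begin{hyp}[{\sc mon}]
On $\pi_2(X,L)$, the area is $\lambda$ times the Maslov index $m_L$, for some $\lambda\geq0$, and the minimal Maslov index $m$ is at least $2$.
\end{hyp}

Perutz \cite[Theorem 1]{P} proved that if $F$ is a sphere and $m\geq k+2$, the groups form an exact triangle in which $\HF^*(\mu)$ maps to itself by the Euler class $e(V)$. He showed that this can fail when $m=k+1$, and repaired that case by adding a multiple of the unit to $e(V)$ \cite[\S6.1]{P}. To our knowledge these are the only cases known, and they are the ones used in \cite[\S6.4]{WW} and \cite[\S6]{Smith}. They exclude every $k\geq2$ as soon as $M$ or $N$ contains a sphere of Chern number one. We show that {\sc mon} alone is enough.

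\begin{Not}
Let $q$ be a variable of degree $m$. We write $\QH^*_+(N)=H^*(N;R)[q]$ for the quantum cohomology in which a sphere of class $A$ has weight $q^{2c_1(A)/m}$. It acts on $\HF^*(\mu)$, with $q$ acting as $t^{\lambda m}$.
\end{Not}

\begin{MainTh}[{\sc Gysin sequence}]\label{main}
Assume {\sc mon}. There is a class
\[ e_q=e(V)+\sum_{1\leq j\leq (k+1)/m}e_j\,q^j\in\QH^{k+1}_+(N),\qquad e_j\in H^{k+1-jm}(N;R), \]
such that for every $\mu\in\aut(N,\omega_N)$ there is an exact triangle
\[ \xymatrix{ \HF^*(\mu)\ar[rr]^{e_q\,*\,\cdot}&&\HF^*(\mu)\ar[dl]^{\rho^!}\\ &\HF^*(L,L_\mu)\ar[ul]^{\rho_*} } \]
\end{MainTh}

We call $e_q$ the \emph{quantum Euler class}.

\begin{rks}
(i) The class $e(V)$ is determined up to a unit of $R$, the choice of an $R$-orientation of the fibres. The data above determine $e_q$ to the same extent.

(ii) For $m\geq k+2$ the sum is empty, and for $m=k+1$ it is a multiple of the unit. These are Perutz's two cases. We use cohomology where he uses homology, which replaces $\mu$ by $\mu^{-1}$.
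\end{rks}

\begin{add}\label{add1}
The map $\rho^!$ is Perutz's. The map $\rho_*$ counts the same quilts with input and output exchanged, so under Poincar\'e duality it is adjoint, up to sign, to the map $\rho^!$ for $\mu^{-1}$. Both are $\QH_+^*(N)$-linear.
\end{add}

Perutz defined his third map algebraically and conjectured such a description of it \cite[\S1.2]{P}. We prove exactness for the geometric map directly, without comparing it with his.

\begin{add}\label{add2}
For $\mu=\id$ the triangle lifts to a long exact sequence over $R[q]$,
\[ \cdots\to\QH_+^{j-k-1}(N)\xrightarrow{\delta}\QH^j_+(N)\xrightarrow{\rho^!}\HF^j_+(L)\xrightarrow{\rho_*}\QH_+^{j-k}(N)\to\cdots, \]
with $\delta(1)=e_q$. Here $\HF^*_+(L)$ is the Floer cohomology of $L$ over $R[q]$. Modulo $q$, the chain map underlying $\rho^!$ is the pullback $\rho^*$.
\end{add}

One would like to drop {\sc mon} as well. It is then no longer clear that $L$ has Floer cohomology at all, and virtual techniques are unavoidable. Our second theorem is deduced from a list of formal properties of bulk-deformed Floer theory, stated as Hypothesis {\sc vir} in \S\ref{beyond}, and is conditional on that list. The list concerns the foundations and makes no reference to $\rho$. Let $\Lambda_0\supset\Lambda_+$ consist of the series with non-negative, respectively positive, exponents.

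\begin{MainTh}\label{general}
Let $M$ be closed and $R=\R$. Assume {\sc vir}, but no monotonicity. Then there is a class $\fb\in H^{\mathrm{even}}(N;\Lambda_+)$ such that $L$ has a bounding cochain $b$ for the bulk deformation $1\otimes\fb$. For every such pair there is a class $e_q\equiv e(V)\bmod\Lambda_+$ and an exact triangle over $\Lambda$,
\[ \QH^*_\fb(N)\xrightarrow{e_q\,*\,\cdot}\QH^*_\fb(N)\xrightarrow{\rho^!}\HF^*(L;\fb,b)\xrightarrow{\rho_*}\QH^*_\fb(N), \]
where $\QH^*_\fb(N)$ is the big quantum cohomology at $\fb$.
\end{MainTh}

We do not treat general $\mu$ without monotonicity. Theorem \ref{main} does not depend on {\sc vir}.

\subsection{Examples and corollaries}

\begin{cor}\label{cor}
Assume {\sc mon}.
\begin{enumerate}
\item[(a)] $\HF^*(L,L)=0$ if and only if $e_q$ is invertible over $\Lambda$. In that case $\HF^*(L,L_\mu)=0$ for all $\mu$.
\item[(b)] If a class in $H^k(M;R)$ takes the value $r$ on a fibre, then $re_q=0$.
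\item[(c)] If $k$ is even and $\frac12\in R$, then $e_q=0$, so for all $\mu$ there is a short exact sequence $0\to\HF^*(\mu)\to\HF^*(L,L_\mu)\to\HF^*(\mu)\to0$.
\end{enumerate}
\end{cor}

Corrections that are not multiples of the unit do occur.

\begin{ex}\label{pentex}
Let $V\subset(S^2)^5$ be the space of closed equilateral pentagons and $N=V/\mathrm{SO}(3)$. Here $k=3$ and $m=2$. We show in Section \ref{pentagons} that over $\Z[\frac12]$
\[ e_q=3\,\pt-2q\,c_1(N). \]
Over $\mathbb F_3$ the classical Euler class vanishes, so a correction by a multiple of the unit would give $\HF^*(L,L)$ dimension $0$ or $14$. Its dimension is $10$.
\end{ex}

\subsection{Remarks on the proof}
Perutz constrains a point of the seam to lie on a global angular chain. This brings in curves of index $k+1$, and his bound on $m$ prevents them from bubbling. We use no such constraint. We construct a nullhomotopy of $\rho_*\circ\rho^!$, which exists because $\dim L>\dim N$. A local computation at the fixed points of $\mu$ shows that the resulting three-term complex is acyclic. A pentagonal family of discs then shows that its connecting map is multiplication by a class independent of $\mu$.

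Proving exactness from low-energy terms is Seidel's method \cite{SeidelLES}, also used in \cite{P}. The local Floer cohomology of a clean intersection goes back to Po\'zniak \cite{Poz}. Biran and Khanevsky \cite{BK} defined a Floer--Euler class as the image of the unit under a connecting map, for Lagrangian circle bundles over Lagrangians in a hyperplane section.

Cancelling obstructions by bulk deformations is due to Fukaya, Oh, Ohta and Ono \cite[\S3.8]{FOOO}, as is the relation between obstruction classes and Gromov--Witten invariants that we use. For moment-level correspondences, unobstructedness was proved by Lau, Leung and Li \cite{LLL} under topological assumptions. It was proved by Xiao \cite{Xiao} after a bulk deformation of the product, assuming the existence of equivariant Kuranishi data. Theorem \ref{general} needs no group action and deforms only $N$.

\subsection{Navigation}
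Section \ref{review} sets up the Floer-theoretic operations. Theorem \ref{main} and Addendum \ref{add2} are proved in Sections \ref{geom} and \ref{alg}. Section \ref{refine} contains the proofs of Addendum \ref{add1}, Corollary \ref{cor} and Theorem \ref{general}. Section \ref{pentagons} works out the example.

\section{Review: Floer complexes, cut discs}\label{review}
We assume {\sc mon} except in \S\ref{beyond}.

\subsection{The complexes}
Let $C_\mu$ be the Floer cochain complex of $\mu$ \cite{HoS}, and $B_\mu$ that of the pair $(L,L_\mu)$ \cite{Oh}. Each depends on a regular choice of Hamiltonian and almost complex structure. The generators are Hamiltonian paths $x$ in $N$ with $x(\theta+1)=\mu x(\theta)$, respectively Hamiltonian chords from $L$ to $L_\mu$.

We transport the relative spin structure of $L$ to $L_\mu$ by $\id\times\mu$. The two Lagrangians then have the same count of Maslov index $2$ discs, so $d^2=0$ on $B_\mu$ even if $m=2$. The complexes are $\Z/2$-graded if $2\neq0$ in $R$; otherwise we treat them as differential modules.

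\subsection{Cut discs}
\begin{defn}
A \emph{cut disc} is the closed unit disc $\D$ with finitely many punctures on the diameter $[-1,1]$, at least one of them interior, taken up to automorphisms fixing $\pm1$. The rightmost puncture is the output and the others are inputs. The \emph{cut} is the segment from the last input to the output; it is empty if there is no input.

A \emph{section} is a pair $w=(u,v)$ taking values in $L$ along $\partial\D$. Here $u$ is a map to $M_-$, defined away from the \emph{boundary} punctures. The component $v$ is defined away from all the punctures, and is a section of the flat $N$-bundle obtained by regluing the trivial bundle along the cut by $\mu$.
\end{defn}

Ends and necks along which the cut runs are called \emph{twisted}. We choose the direction of the regluing so that twisted ends carry $C_\mu$ or $B_\mu$. The other ends carry $C_\id$ or $B_\id$. Cylindrical coordinates are aligned with the diameter. Reflecting the domain of $u$ in $\partial\D$ turns a section into a quilt with seam condition $L$, as in \cite[\S3]{P}.

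A \emph{perturbation datum} $(J,K)$ consists of domain-dependent compatible almost complex structures and a one-form with values in Hamiltonians, with $K(\xi)|_L=0$ for $\xi\in T\partial\D$. It agrees with the chosen Floer data on the ends. Within a fixed hyperbolic distance of the interior punctures we require it to be a sum of data on $M_-$ and on $N$, the first extending smoothly over the punctures. Near $\partial M\times N$ we require it to be such a sum with convex, unperturbed $M$-part, so that the maximum principle applies.

A \emph{solution} is a finite-energy section with $(dw-X_K)^{0,1}=0$. Its weight is $t$ raised to its topological energy $\int w^*\omega_X-d(K(w))$.

Cut discs with $j$ interior punctures move in a family of dimension $j-1$, which is compactified by two kinds of degeneration.
\begin{enumerate}
\item[(D1)] The hyperbolic distance between consecutive interior punctures tends to infinity, and the disc breaks along a strip.
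\item[(D2)] Interior punctures collide, and the domain of $v$ breaks along a cylinder. The new spherical component carries only a section of a flat $N$-bundle. The domain of $u$ does not degenerate.
\end{enumerate}
We always choose data consistently with these degenerations, and translation-invariant on necks.

\begin{prop}\label{tqft}
Let $P$ be such a compactified family, with generic data extending given regular data on its boundary. Counting isolated solutions defines a map $\Phi_P$ whose commutator with the differentials is the oriented sum, over the codimension one faces of $P$, of the composite maps associated with those faces.
\end{prop}

\begin{proof}
This is the usual construction of operations from families of surfaces \cite[\S\S8--12]{SeidelBook}, in its monotone \cite[\S2]{She} and quilted \cite[\S3]{P} forms. We check the points at which our setting enters.

Transversality is achieved by varying $K$ on the thick part of each component. On a disc we do this near $\partial\D$, where no splitting is required.

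A non-constant sphere or disc bubble has positive area, hence Maslov index at least $2$. Suppose that a sequence in a moduli space of dimension $\leq1$ develops bubbles. Deleting them leaves a possibly broken solution of negative total virtual dimension, since no incidence conditions are imposed. This contradicts regularity.

Gluing is along ordinary strips and cylinders, because the equations for $u$ and $v$ decouple near a neck of type (D2). Finally, $u^*E$ extends over the interior punctures and is unaffected by the cut. The relative spin structure therefore orients the moduli spaces compatibly with gluing \cite{WWor}, with the usual signs on $C_\mu$.
\end{proof}

The rigid domains give the following chain maps.
\begin{center}
\begin{tabular}{ll}
$i\colon C_\mu\to B_\mu$ & an interior input, output at $1$;\\
$p\colon B_\mu\to C_\mu$ & input at $-1$, an interior output;\\
$B_\id\otimes C_\mu\to B_\mu$, $b\otimes x\mapsto b\cdot x$ & inputs at $-1$ and $0$, output at $1$;\\
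$C_\id\otimes C_\mu\to C_\mu$, $a\otimes x\mapsto a*x$ & a pair of pants.
\end{tabular}
\end{center}
The disc with an interior output and no inputs gives a cocycle $\tau\in C_\id$. On cohomology these operations are independent of the data. We define $\rho^!$ and $\rho_*$ to be the maps induced by $i$ and $p$. The PSS isomorphism $\HF^*(\id)\cong\QH^*(N;\Lambda)$ identifies $*$ with the quantum module action \cite{PSS}.

\section{Proof of the exact triangle: geometric aspects}\label{geom}

\subsection{Thin solutions}
Suppose that $\mu$ is non-degenerate or the identity. Then $L\cap L_\mu\cong\rho^{-1}(\Fix\mu)$ is a clean intersection. Give the domains metrics in which ends and necks are standard and the remaining \emph{thick pieces} have uniformly bounded geometry. For $u$, use a metric that is smooth across the interior punctures.

Fix a reference almost complex structure $J^0=(-J_M)\oplus J_N$. Here $J_M$ is constant. The structure $J_N$ may depend on the point of the domain, but is constant on untwisted ends and necks and on the domain of $\tau$. Data are \emph{$\epsilon$-small} if $J-J^0$ and $K$ have $C^3$-norm at most $\epsilon$.

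For small $\epsilon$ every generator is close to a constant orbit or chord, and we cap it off by a short homotopy. Let $A(w)$ be the symplectic area of the capped solution. It is additive under gluing. It differs from the topological energy by constants attached to the generators, so after rescaling the generators we may give $w$ the weight $t^{A(w)}$. If $\mu=\id$, the capped solution is a disc or sphere, and
\begin{equation}\label{areamaslov}
A(w)=\lambda\, m_L(w).
\end{equation}

\begin{lem}\label{gap}
Fix a compactified family of domains and a sufficiently small $\eta>0$. There are $\hbar,\epsilon>0$ such that, for $\epsilon$-small data, every solution or Floer trajectory $w$ with $A(w)<\hbar$ satisfies $|dw|\leq\eta$ and $A(w)=0$. If $\mu=\id$, it also satisfies $m_L(w)=0$.
\end{lem}

We call such solutions \emph{thin}.

\begin{proof}
The geometric energy differs from $A(w)$ by a curvature integral over the thick pieces and by the actions of the caps. Both tend to zero with $\epsilon$, uniformly in $w$.

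If the gradient bound failed, there would therefore be solutions $w_\nu$, for $\epsilon_\nu\to0$, with energies tending to zero and $\sup|dw_\nu|>\eta$. Recentre at points where the supremum is nearly attained, rescaling if it is unbounded. A subsequence converges in $C^1_{\mathrm{loc}}$ to a non-constant holomorphic map of zero energy, which is absurd.

Now suppose $|dw|\leq\eta$. On each thick piece, and on each cross-section of an end or neck, $w$ is close to a constant. The constant can be taken in $L$ if the piece or cross-section meets $\partial\D$, and over $\Fix\mu$ if it meets the cut. Contracting inside tubular neighbourhoods deforms the capped solution to a section that is constant on all thick pieces and cross-sections. Such a section factors through a tree. Its area therefore vanishes, and so does its Maslov index if $\mu=\id$.
\end{proof}

By \eqref{areamaslov} and the lemma,
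\begin{equation}\label{positive}
m_L(w)\geq0\quad\text{for all solutions, when $\mu=\id$ and the data are small.}
\end{equation}

\subsection{The nullhomotopy}
On the end of the disc defining $\tau$, take the Hamiltonian to be a small Morse function on $N$. It need not be the one used on any other end.

\begin{lem}\label{tau}
For small data, $\tau=0$ as a cochain.
\end{lem}

\begin{proof}
Let $w$ be a solution whose output is a critical point of cohomological degree $j\in[0,\dim N]$. Parametrised discs have index $\dim L+m_L(w)$, and the asymptotic condition has codimension $\dim N-j$. So the index of $w$ is
\[ \dim L+m_L(w)-(\dim N-j)=k+j+m_L(w). \]
This is positive by \eqref{positive}. Hence there are no isolated solutions.
\end{proof}

Consider cut discs with an input at $-r$ and the output at $r$, for $0<r<1$. As $r\to1$ the disc breaks into the domains of $i$ and $p$. As $r\to0$ the punctures collide, and the cut passes entirely into the spherical component. The limit is a pair of pants whose untwisted input is joined to the domain of $\tau$.

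We use the data of Lemma \ref{tau} on that domain, so this end of the family contributes nothing. Proposition \ref{tqft} gives a map $h\colon C_\mu\to C_\mu$ with
\[ dh+hd=p\,i. \]
Here and below, Koszul signs due to the degrees of the operations are absorbed into the maps. We obtain a complex
\begin{equation}\label{total}
T_\mu=C_\mu\oplus B_\mu\oplus C_\mu,\qquad \mathsf D(a,b,c)=(da,\ ia-db,\ -ha+pb+dc).
\end{equation}
It is acyclic exactly when $(-h,p)\colon\cone(i)\to C_\mu$ is a quasi-isomorphism. In that case the exact triangle of $\cone(i)$ becomes
\begin{equation}\label{triangle}
\HF^*(\mu)\xrightarrow{\rho^!}\HF^*(L,L_\mu)\xrightarrow{\rho_*}\HF^*(\mu)\xrightarrow{\delta_\mu}\HF^*(\mu),
\end{equation}
where $\delta_\mu$ is the inverse of $(-h,p)$ followed by the projection $\cone(i)\to C_\mu$.

\subsection{The local computation}
Let $\mu$ be non-degenerate and $x\in\Fix\mu$. Trivialise $V$ over a small ball $U$ about $x$. The coisotropic submanifolds $V|_U\subset M$ and $F\times U\subset T^*F\times U$ carry the same two-form. By the coisotropic neighbourhood theorem \cite{Gotay}, a neighbourhood of $\rho^{-1}(x)$ in $M$ is identified with $D^*F\times U$, where $D^*F$ is a small disc bundle. Near $\rho^{-1}(x)\times\{x\}$ we then have
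\begin{equation}\label{model}
X=(D^*F)_-\times(U_-\times U),\qquad L=F\times\Delta,\qquad L_\mu=F\times\mathrm{graph}(\mu).
\end{equation}
We choose $J_M$ to be a product in each of these finitely many neighbourhoods.

A subscript $0$ will denote the $R$-module on the generators of a complex, or the $R$-linear map that counts only thin solutions. Areas are additive and non-negative, so the thin parts satisfy the same relations as the full maps.

\begin{prop}\label{local}
There are arbitrarily small regular data for which $d_0=0$ on $(C_\mu)_0$ and the sequence
\[ 0\to(C_\mu)_0\xrightarrow{i_0}H\big((B_\mu)_0,d_0\big)\xrightarrow{p_0}(C_\mu)_0\to0 \]
is exact.
\end{prop}

\begin{proof}
\emph{Product data.} Use no Hamiltonian for $C_\mu$. Thin cylinders then have zero energy, so $d_0=0$ on $(C_\mu)_0$.

For $B_\mu$ use a small function $G$ on $M$ which, in each model \eqref{model}, is pulled back from a Morse function on $F$. On the domains of $i$ and $p$ take $J=J^0$ and $K=G\beta$. Here $\beta$ is a one-form equal to $d\theta$ on the strip-like end, whose restrictions to $\partial\D$ and to a neighbourhood of the interior puncture vanish. Perturb these data in the factor $D^*F$ so that they are regular for the zero-section of $T^*F$.

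\emph{Splitting.} Let $w=(u,v)$ be a thin strip, or a thin solution for $i$ or $p$. As in Lemma \ref{gap}, $v$ stays near $\Fix\mu$, hence near a single fixed point $x$. The map $u$ stays near its boundary values, hence near $\rho^{-1}(x)$. So for small $\eta$ the solution lies in the model \eqref{model}, and splits as $(w',w'')$.

The homotopy in Lemma \ref{gap} can be carried out in each factor, so $w''$ has area zero. Its equation has no Hamiltonian term. Therefore $w''$ is the constant $(x,x)$.

\emph{The constant is regular of index zero.} Let $\xi$ lie in the kernel of the linearised operator. It solves a linear Cauchy--Riemann equation, with no zeroth-order term, in a flat symplectic vector bundle. Hence $\frac12\int|d\xi|^2=\int\xi^*\omega$. The primitive $\frac12\omega(\xi,d\xi)$ is well defined across the cut and vanishes on the boundary, and $\xi$ decays on the ends. By Stokes's theorem $d\xi=0$, and so $\xi=0$.

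For strips the index is zero by translation invariance. For $i$ and $p$, deform the complex structures on the two copies of $T_xN$ until they agree along $\partial\D$. The asymptotic operators stay non-degenerate, so the index does not change. Now reflect the first component of $\xi$ in $\partial\D$. Since the boundary condition is the diagonal, the two components join up to a section over a twice-punctured sphere. The bundle is flat with holonomy $D\mu(x)$. The operator is thus homotopic to a translation-invariant one on a cylinder, and has index zero.

\emph{The count.} It follows that thin solutions near $x$ correspond to solutions $w'$ in $T^*F$ with boundary on the zero-section, with the same index and the same regularity. Every such $w'$ occurs: it has area zero by exactness, so it stays in $D^*F$ by the argument of Lemma \ref{gap}.

The relative spin structures of $L$ and $L_\mu$ induce the same one on $F$, because $\id\times\mu$ is the identity on the factor $D^*F$. So no twisted coefficients arise. The summand of $H((B_\mu)_0)$ at $x$ is the Floer cohomology of the zero-section, which is $H^*(F;R)$.

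The map $w'$ does not see the interior puncture. Thus $i_0(x)$ counts discs with a single output, and $p_0$ counts discs with a single input. Under the PSS isomorphism \cite{Alb} these are, up to sign, the unit and evaluation on $[F]$. Our sequence is therefore a sum of copies of
\[ 0\to R\xrightarrow{\ 1\ }H^*(F;R)\xrightarrow{\ \int_F\ }R\to0, \]
which is exact because $F$ is an $R$-homology sphere of positive dimension.

Finally, the thin moduli spaces of dimension $\leq0$ are regular and compact. A sufficiently small generic change of the data, fixing the Hamiltonians on the ends, makes all moduli spaces regular and leaves these counts unchanged.
\end{proof}

\subsection{The pentagon}
We now compare $T_\id$ with $T_\mu$. The two may be built from unrelated data, except that we use the same data for $\tau$.

\begin{prop}\label{natural}
If $T_\id$ and $T_\mu$ are acyclic, then
\[ \delta_\mu(a*x)=\pm\,\delta_\id(a)*x\qquad\text{for }a\in\HF^*(\id),\ x\in\HF^*(\mu), \]
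with a sign that depends only on parities.
\end{prop}

\begin{proof}
Fix a cocycle $x\in C_\mu$, to be inserted at the twisted input of every domain below. It gives chain maps
\[ \phi_1\colon C_\id\to C_\mu,\qquad \phi_2\colon B_\id\to B_\mu,\qquad \phi_3\colon C_\id\to C_\mu, \]
where $\phi_2(b)=b\cdot x$, and $\phi_1$ and $\phi_3$ are pair-of-pants products with $x$.

First take two interior inputs $a$ and $x$, with the output at $1$. The inputs either collide or separate, so this family gives a map $\kappa_1$ with
\[ d\kappa_1+\kappa_1d=i\phi_1-\phi_2i. \]
Next take an input $b$ at $-1$, an interior input $x$ and an interior output. This gives $\kappa_2$ with
\[ d\kappa_2+\kappa_2d=\phi_3p-p\phi_2. \]

Finally take three interior punctures: $a$, then $x$, then the output. Let $r_1$ and $r_2$ be the hyperbolic distances between consecutive ones. The compactified family is the square $[0,\infty]^2$ with the corner $(0,0)$ blown up, so it is a pentagon. Its edges, in cyclic order, give the following maps:
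\[ \begin{array}{c|c|c|c|c}
r_1=0 & r_2=\infty & r_1=\infty & r_2=0 & r_1=r_2=0\\ \hline
h\phi_1 & p\kappa_1 & \kappa_2i & \phi_3h & 0
\end{array} \]
On the last edge all three punctures lie on a spherical component, whose remaining end is joined to the domain of $\tau$. That edge contributes zero by Lemma \ref{tau}. Orienting the edges as the boundary of the pentagon, we obtain from Proposition \ref{tqft} a map $\kappa_3$ with
\[ d\kappa_3-\kappa_3d=h\phi_1-p\kappa_1+\kappa_2i-\phi_3h. \]

By \eqref{total}, these three identities say exactly that
\[ (a,b,c)\mapsto(\phi_1a,\ \kappa_1a+\phi_2b,\ \kappa_3a+\kappa_2b+\phi_3c) \]
is a chain map $T_\id\to T_\mu$. It induces a morphism of the triangles \eqref{triangle}, so $\delta_\mu\phi_3=\phi_1\delta_\id$ on cohomology.
\end{proof}

\section{Proof of the exact triangle: algebraic aspects}\label{alg}

\subsection{Acyclicity}
\begin{lem}\label{approx}
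Let $(T_0,\mathsf D_0)$ be an acyclic differential $R$-module, and let $T$ be the module of Novikov series with coefficients in $T_0$. Let $\mathsf D=\mathsf D_0+\sum_jt^{r_j}\mathsf D_j$ be a differential on $T$, where $r_j\geq\hbar>0$ and $r_j\to\infty$. Then $T$ is acyclic, and so is its submodule of series with non-negative exponents.
\end{lem}

\begin{proof}
Let $z$ be a cocycle with exponents $\geq r$. Its finitely many terms with exponents in $[r,r+\hbar)$ are $\mathsf D_0$-closed, so their sum is $\mathsf D_0y$ for some $y$ with the same exponents. Then $z-\mathsf Dy$ is a cocycle with exponents $\geq r+\hbar$. Repeating this produces a convergent series whose differential is $z$.
\end{proof}

\begin{prop}\label{acyclic}
Let $\mu$ be non-degenerate. Take the data of Proposition \ref{local}, extended to sufficiently small regular data for $h$. Then $(T_\mu)_0$ and $T_\mu$ are acyclic.
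\end{prop}

\begin{proof}
The three summands in \eqref{total} filter $(T_\mu)_0$. The first page of the resulting spectral sequence is the exact sequence of Proposition \ref{local}. So $(T_\mu)_0$ is acyclic, whatever $h_0$ may be. By Lemma \ref{gap}, all other terms of $\mathsf D$ have exponent at least $\hbar$. Apply Lemma \ref{approx}.
\end{proof}

\subsection{The quantum Euler class}\label{euler}
Fix a Morse function $f$ on $N$, and constant structures $J_M$ and $J_N$ such that $J_M$ is a product near $\rho^{-1}(\crit f)$. Lemma \ref{gap} for the identity gives constants $\hbar_\id$ and $\epsilon_\id$. Scale $f$ to be much smaller than both. Then its time-one flow $\mu_0=\varphi^1_f$ is non-degenerate, with $\Fix\mu_0=\crit f$.

On the domains used to define $T_{\mu_0}$, choose consistently a real function $\sigma$ which jumps by $1$ across the cut. We take it to be affine in $\theta$, and independent of the other coordinate, on twisted ends and necks. We take it to vanish on $\partial\D$, on the untwisted neck, and on the domain of $\tau$.

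For the appropriate direction of the jump, applying $\varphi_f^\sigma$ to $v$ turns $\mu_0$-twisted sections into untwisted ones, and adds $\pm f\,d\sigma$ to $K$. As reference structure for $\mu_0$ take the one corresponding to the constant $J^0$, and choose data as in Proposition \ref{acyclic}. The transformed data are $\epsilon_\id$-small, and define an acyclic complex $T_\id\cong T_{\mu_0}$.

Every generator lies over a critical point of $f$. By Stokes's theorem, the two areas of a solution from a generator over $x$ to a generator over $y$ are related by
\begin{equation}\label{twoareas}
A_{\mu_0}(w)=A_\id(w)\pm\big(f(y)-f(x)\big),
\end{equation}
with a universal sign.

The caps give the generators of $T_\id$ integer degrees. By \eqref{positive}, weighting solutions by $q^{m_L(w)/m}$ defines $\Z$-graded complexes $C_+$, $B_+$ and $T_+$ over $R[q]$. The map $i$ has degree $0$, and $p$ has degree $-k$ by the index formula in Lemma \ref{tau}. Setting $q=t^{\lambda m}$ recovers $C_\id$, $B_\id$ and $T_\id$. We put $\HF^*_+(L)=H^*(B_+)$.

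\begin{lem}\label{plus}
The complexes $T_+/qT_+$ and $T_+$ are acyclic.
\end{lem}

\begin{proof}
The differential of $T_+/qT_+$ counts solutions with $m_L(w)=0$, and hence with $A_\id(w)=0$. Since $A_{\mu_0}\geq0$, equation \eqref{twoareas} shows that the critical values of $f$ give a finite filtration of this complex. The associated graded complex counts solutions with $m_L(w)=0$ and $A_{\mu_0}(w)=0$.

The second condition implies the first, because it gives $A_\id(w)\leq\max f-\min f<\hbar_\id$. So the associated graded complex is $(T_{\mu_0})_0$, which is acyclic. Thus $T_+/qT_+$ is acyclic, and $q$ acts bijectively on $H^*(T_+)$. This cohomology is bounded below and $q$ has positive degree, so it vanishes.
\end{proof}

\begin{lem}\label{pss}
The PSS maps give an isomorphism $H^*(C_+)\cong\QH^*_+(N)$. They also give homotopy equivalences of $C_+/qC_+$ and $B_+/qB_+$ with the Morse cochain complexes of $N$ and $V$, under which $i$ is homotopic to $\rho^*$.
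\end{lem}

\begin{proof}
The proof of \eqref{positive} applies equally to the domains of the PSS maps and their homotopies, so these involve no classes of negative Maslov index. Modulo $q$ we count only configurations of Maslov index zero. These break only into pieces of Maslov index zero, and their energy is too small for bubbling. The usual proofs that the PSS maps are homotopy equivalences \cite{PSS,Alb} therefore apply as in the aspherical case. The closed-string PSS map is defined over $R[q]$, and is a quasi-isomorphism because it is one modulo $q$.

Now glue the PSS domains to the two ends of the domain of $i$, and deform the Hamiltonian term to zero. What remains is a holomorphic disc of area zero, that is, a point $(y,\rho y)\in L$. A gradient half-line in $V$ is attached at $y$, and one in $N$ at $\rho y$. This is the Morse-theoretic definition of $\rho^*$.
\end{proof}

By Lemmas \ref{plus} and \ref{pss}, the complex $T_+$ gives the long exact sequence of Addendum \ref{add2}.

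\begin{defn}
The \emph{quantum Euler class} is $e_q=\delta(1)\in\QH^{k+1}_+(N)$, where $\delta$ is the connecting map of that sequence.
\end{defn}

\begin{lem}\label{leading}
For a suitable $R$-orientation of the fibres, $e_q\equiv e(V)\bmod q$. Up to a unit of $R$, the class $e_q$ is independent of the auxiliary choices.
\end{lem}

\begin{proof}
Let $\mathsf K$ be the cone of $i\colon C_+\to B_+$, with $\mathsf K^j=C_+^{j+1}\oplus B_+^j$. By Lemma \ref{plus},
\[ H^k(\mathsf K)\cong\QH^0_+(N)=R\qquad\text{and}\qquad H^k(\mathsf K/q\mathsf K)\cong H^0(N;R)=R, \]
and reduction modulo $q$ maps the first group isomorphically to the second. By definition, $e_q$ is the image of a generator of $H^k(\mathsf K)$ in $H^{k+1}(C_+)$.

By Lemma \ref{pss}, $\mathsf K/q\mathsf K$ is equivalent to the cone of $\rho^*$. The generators of its degree $k$ cohomology are the Thom classes of the bundle, and the image of a Thom class in $H^{k+1}(N;R)$ is the corresponding Euler class. This proves the first assertion.

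If $\lambda=0$, all solutions are thin, no positive power of $q$ appears, and $e_q=e(V)$. If $\lambda>0$, continuation solutions between small Hamiltonians have area greater than $-\lambda m$, whatever the almost complex structures. They therefore have non-negative Maslov index. So $i\colon C_+\to B_+$ is well defined up to homotopy equivalence over $R[q]$, compatibly with the PSS map. The description of $e_q$ by a generator of $H^k(\mathsf K)$ now proves the second assertion.
\end{proof}

\subsection{Completing the proof}
The groups and maps in Theorem \ref{main} are invariant under Hamiltonian isotopy of $\mu$, so we may assume $\mu$ non-degenerate. We make our choices in the following order.
\begin{enumerate}
\item Choose a Morse function $f$, and a structure $J_M$ which is a product near the fibres over $\Fix\mu\cup\crit f$.
\item Scale $f$ as in \S\ref{euler}.
\item Choose the data for $\tau$ small enough for Lemma \ref{tau}, and for Proposition \ref{acyclic} applied to both $\mu$ and $\mu_0$.
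\item Choose the remaining data for $T_\mu$ and $T_{\mu_0}\cong T_\id$ as in that proposition.
\end{enumerate}
Both complexes are then acyclic, so \eqref{triangle} is exact. Proposition \ref{natural} with $a=1$ gives
\[ \delta_\mu(x)=\pm\,\delta_\id(1)*x=\pm\,e_q*x. \]
The signs do not affect kernels or images. By Lemma \ref{leading}, $e_q$ has the stated form, and it depends on our choices only through a unit of $R$. So one class serves for all $\mu$. This proves Theorem \ref{main}.\qed

\section{Refinements}\label{refine}

\subsection{Duality and linearity}
We prove Addendum \ref{add1}. In the quilt of \cite[\S4.1]{P}, the patch mapping to $M$ is a disc with one boundary puncture, and the other patch is a disc with one boundary and one interior puncture. Folding along the seam gives the domain of $i$, up to deformation. Hence $\rho^!$ is Perutz's map.

Rotation through $\pi$ takes the domain of $i$ to that of $p$, with input and output exchanged. It also exchanges the two sides of the cut, which replaces $\mu$ by $\mu^{-1}$. For rotated data the two maps count the same solutions, so their matrices are transposes up to sign.

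For linearity, add an untwisted interior input to the domain of $i$ or $p$, and move it from the incoming end to the outgoing end. This gives the required chain homotopy.\qed

\subsection{Classes from $M$}\label{classes}
The closed--open map $\CO\colon\QH^*_+(X)\to\HF^*_+(L)$ counts discs with an interior constraint, and reduces modulo $q$ to restriction. For closed $M$ it is a homomorphism of unital rings (\cite{BC1}; see \cite[Appendix A]{BC2} for signs). The map $i$ puts no constraint on the $M$-component, so $\CO(1\otimes a)=\rho^!(a)$.

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) is immediate from Theorem \ref{main}.

For (b), let $a\in H^k(M;R)$ take the value $r$ on a fibre. The image of $\CO(a\otimes1)$ in $H^k(\mathsf K)\cong H^k(\cone\rho^*)$ is that of $a|_V$, namely $r$ times a generator. By exactness this image maps to zero in $\QH^{k+1}_+(N)$. Hence $re_q=0$.

For (c), the normal bundle of $V$ is dual to $\ker D\rho$. So the Poincar\'e dual of $V$ takes the value $\pm\chi(F)=\pm2$ on a fibre, and (b) applies.
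\end{proof}

\subsection{Beyond monotonicity}\label{beyond}
In this subsection $M$ is closed, $R=\R$, and {\sc mon} is not assumed. Differential forms have coefficients in $\Lambda_0$, and $\equiv$ denotes congruence modulo $\Lambda_+$.

Let $\fb\equiv0$ be a closed even form on $X$ and $b\equiv0$ an odd form on $L$. Bulk-deformed Floer theory attaches to them an even form $\fm_0$ on $L$, operations $\fm_1$ and $\fm_2$ on $\Omega^*(L)$, and a map $\fq\colon\Omega^*(X)\to\Omega^*(L)$. Their exponents lie in the discrete monoid generated by the areas of holomorphic curves and the exponents of $\fb$ and $b$. The form $b$ is a \emph{bounding cochain} if $\fm_0=0$, and $\HF^*(L;\fb,b)$ is then the cohomology of $\fm_1$.

Write $\langle\cdots\rangle$ for genus zero Gromov--Witten invariants of $X$, summed over all classes and all numbers of additional insertions of $\fb$, with signs twisted by $w_2(E)$. Write $[L]$ for the Poincar\'e dual of $L$. The signs below depend only on degrees and dimensions.

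\begin{hyp}[{\sc vir}]
The operations have the following properties, for closed forms $\alpha,\gamma$ on $X$ and forms $\xi,\zeta$ on $L$.
\begin{enumerate}
\item[(V1)] $\fm_0\equiv0$, $\fm_1\equiv\pm d$, $\fm_2\equiv\pm\wedge$, and $\fq$ is congruent to restriction up to sign. Replacing $(\fb,b)$ by $(\fb+t^r\gamma,\,b+t^r\xi)$, with $r>0$, changes $\fm_0$ by $t^r(\pm\gamma|_L\pm d\xi)$ modulo $t^r\Lambda_+$.
\item[(V2)] $\fm_1\fm_0=0$. If $\fm_0=0$, then $\fm_1^2=0$, the maps $\fm_2$ and $\fq$ are chain maps, and $\int_L\fm_1\xi\wedge\zeta=\pm\int_L\xi\wedge\fm_1\zeta$.
\item[(V3)] $\int_L\fm_0\wedge\fq\alpha=\pm\langle\alpha,[L]\rangle$. If $\fm_0=0$, then $\int_L\fq\alpha\wedge\fq\gamma=\pm\langle\alpha,\gamma,[L]\rangle$.
\item[(V4)] If $\fm_0=0$, the big quantum product has a representative $\alpha*\gamma\equiv\alpha\wedge\gamma$ such that $\fq(\alpha*\gamma)=\pm\fm_2(\fq\alpha,\fq\gamma)+\fm_1\kappa$ for some $\kappa\equiv0$.
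\end{enumerate}
\end{hyp}

Properties (V1)--(V3) express the energy zero axiom, cyclic symmetry and the structure equations of the $\fq$-operations. In particular, (V3) describes the boundary of the space of discs without boundary marked points. Property (V4) comes from moving two interior points along a geodesic. These operations are developed in \cite{ST1,ST2,BarLev} when the moduli spaces are regular, and virtual versions for general $(X,L)$ are constructed in \cite{FOOO,AFOOO,HH}. We have not verified that any one virtual construction has all four properties in exactly this form, which is why we state them as a hypothesis.

\begin{lem}\label{product}
Suppose $\fb$, $\alpha$ and $\gamma$ are pulled back from $N$. Then $\langle\alpha,[L]\rangle=\langle\alpha,\gamma,[L]\rangle=0$, and the class of $\alpha*\gamma$ is the pullback of the product in $\QH^*_\fb(N)$.
\end{lem}

\begin{proof}
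The product formula \cite{HS} says that the Gromov--Witten classes of $M_-\times N$ in $H^*(\overline{\mathcal M}_{0,j+1})$, for $j\geq2$, are the cup products of those of the factors. By the fundamental class axiom, the class of $M_-$ with insertions $(1,\dots,1,\xi)$ is $\int\xi$ for constant curves and vanishes otherwise.

So an invariant of $X$ with $j\geq2$ insertions from $N$ and one arbitrary insertion $\zeta$ equals the invariant of $N$ in which $\zeta$ is replaced by its integral over $M_-$. This proves the statement about products. For $\zeta=[L]$, the integral over $M_-$ has degree $-k$, so it vanishes.

There remain the two-point invariants of $\alpha$ and $[L]$, in classes $(A,B)$ of positive area. By the divisor equation we may insert $\omega_X=\omega_N-\omega_M$. The term with $\omega_N$ has just been treated. The term with $\omega_M$ is a sum of products of three-point invariants of $M_-$ and $N$, each having the unit as an insertion. It vanishes because $(A,B)\neq(0,0)$.
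\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Unobstructedness.} Start with $\fb=0$ and $b=0$, and proceed by induction over the discrete monoid generated by the areas of curves. Suppose that $\fb$ is pulled back from $N$ and that $\fm_0$ has leading term $t^ro$. By (V1) and (V2), $o$ is closed. By (V3) and Lemma \ref{product},
\[ \int_Vo\wedge\rho^*\alpha=0\qquad\text{for all closed forms $\alpha$ on $N$.} \]
So the fibre integral of $[o]$ vanishes. By the classical Gysin sequence, $o=\rho^*\gamma+d\xi$ for a closed even form $\gamma$ on $N$ and an odd form $\xi$ on $V$. By (V1), adding $\pm t^r\gamma$ to $\fb$ and $\pm t^r\xi$ to $b$ removes the leading term. In the limit $\fm_0=0$.

\emph{The triangle.} Now let $(\fb,b)$ be any pair with $\fm_0=0$ and $\fb$ pulled back from $N$. Let $H$ be the space of harmonic forms on $N$ with coefficients in $\Lambda_0$. Define $i\colon H\to\Omega^*(L)$ as the restriction of $\fq$, and $p\colon\Omega^*(L)\to H$ by
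\[ \int_Np(\xi)\wedge\alpha=\int_L\xi\wedge i(\alpha)\qquad(\alpha\in H). \]
By (V2), $\fm_1i=0$ and $p\,\fm_1=0$. By (V3) and Lemma \ref{product}, $pi=0$. So we have a complex of the form \eqref{total}, with $h=0$.

Its reduction modulo $\Lambda_+$ is acyclic, because fibre integration $\Omega^*(V)/\rho^*\Omega^*(N)\to\Omega^{*-k}(N)$ is a quasi-isomorphism. By Lemma \ref{approx} the complex is acyclic over $\Lambda_0$. We obtain an exact triangle in which $\rho^!$ and $\rho_*$ are induced by $i$ and $p$. Its connecting map $\delta\colon H\to H$ is characterised by
\[ \delta(p\xi)=\alpha\quad\text{whenever}\quad\fm_1\xi=i\alpha. \]
Put $e_q=\delta(1)$, and choose $\psi$ with $\fm_1\psi=i(e_q)$ and $p\psi=1$. The reduction of $\delta$ is the classical connecting map, so $e_q\equiv e(V)$ for one of the two orientations of the fibres.

\emph{Multiplication by $e_q$.} Let $c$ run through a homogeneous real basis of harmonic forms, and let $c'\in H$ represent the class of $e_q*c$. Then $c'=e_q*c+d\sigma$ for some form $\sigma$ on $X$. Since $e_q*c\equiv e_q\wedge c$, we can take the reduction of $\sigma$ to be pulled back from $N$. By (V2) and (V4), for suitable signs the form
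\[ \xi_c=\pm\fm_2(\psi,ic)+\kappa\pm\fq\sigma \]
satisfies $\fm_1\xi_c=ic'$. Hence $\delta(p\xi_c)=c'$.

By (V1), $\xi_c\equiv\pm\psi\wedge\rho^*c\pm\rho^*\sigma$, and so $p\xi_c\equiv\pm c$. The elements $p\xi_c$ therefore form a basis of $H$, and
\[ \ker\rho^!=\im\delta=e_q*H. \]

Now pass to the field $\Lambda$. By (V2), $\im\rho_*$ is orthogonal to $\ker\rho^!$. By the Frobenius property of the quantum product, it therefore lies in the kernel of $e_q*\cdot$. Both subspaces have dimension $\dim H-\operatorname{rank}\delta$, so they are equal. Thus the triangle remains exact when $\delta$ is replaced by $e_q*\cdot$.
\end{proof}

\section{Spatial pentagons}\label{pentagons}

\subsection{The reduction}
Let $R=\Z[\frac12]$ and $M=(S^2)^5$, with $[\omega_M]=c_1(M)$. Let $V=\{z_1+\dots+z_5=0\}$ be the zero-level of the moment map for $\mathrm{SO}(3)$. The action on $V$ is free, because five collinear unit vectors cannot sum to zero. The quotient $N$ is the del Pezzo surface of degree five \cite{Kly}. The fibre $\mathbb{RP}^3$ is an $R$-homology sphere. Since $V$ has trivial normal bundle in $M$, it is spin, and we take $E=0$.

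The map $\rho^*$ is an isomorphism on $H^2$, and $c_1(M)|_V=\rho^*c_1(N)$. Hence $[\omega_N]=c_1(N)$. As $\pi_1(V)$ is finite, $L$ is monotone. It is orientable and $N$ contains exceptional spheres, so $m=2$.

Let $x_j\in H^2(M)$ be the positive generator of the $j$th factor, and define $y_j\in H^2(N;R)$ by $\rho^*y_j=x_j|_V$. Then $c:=c_1(N)=2\sum y_j$. The ten lines $\ell_{ij}=\{z_i=z_j\}$ have classes $y_i+y_j$. From $\ell_{12}^2=-1$ and $\ell_{12}\cdot\ell_{13}=0$, and symmetry, we get
\[ y_j^2=-\tfrac34,\qquad y_i\cdot y_j=\tfrac14\quad(i\neq j). \]
In particular the $y_j$ form a basis of $H^2(N;R)$.

The $\R^3$-bundle associated with $V$ is the sum of a trivial line and the plane bundle $z_j^\perp$, whose Euler class is $2y_j$. So its Pontryagin class is $4y_j^2=-3\,\pt$. Over $R$, a generator of $H^3(\mathrm{SO}(3))$ transgresses to a unit multiple of this class. We may therefore normalise $e(V)=3\,\pt$.

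The classes of Chern number at most three with non-zero genus zero invariants are the ten lines, the five conic classes $\sum_{j\neq l}y_j$, and five classes of twisted cubics. Each has invariant $1$ \cite{GP}. The lines sum to $2c$, and so do the conic classes. It follows that
\begin{equation}\label{products}
\begin{gathered}
y_j*y_j=-\tfrac34\pt+\tfrac12qc+q^2,\qquad c*(y_i-y_j)=-3q(y_i-y_j),\\
c*c=5\,\pt+2qc+20q^2,\qquad c*\pt=4q^2c+15q^3.
\end{gathered}
\end{equation}

\subsection{The computation}
As in \cite{Smith}, we draw information from the multiplicativity of the closed--open map.

\begin{prop}
We have $e_q=3\,\pt-2qc$. Over a field of characteristic other than $2$, the group $\HF^*(L,L)$ is non-zero exactly in characteristics $3$ and $5$. In characteristic $3$ it has dimension $10$.
\end{prop}

\begin{proof}
By Addendum \ref{add2}, $\rho^!$ is onto in degree $2$. Reducing modulo $q$, we see that
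\[ \CO(x_j\otimes1)=\rho^!(y_j+s_jq)\qquad\text{for some }s_j\in R. \]
Now $x_j*x_j=q^2$, and $\CO$ is a ring homomorphism. So $\rho^!$ annihilates
\[ (y_j+s_jq)^{*2}-q^2=-\tfrac34\pt+q\big(\tfrac12c+2s_jy_j\big)+s_j^2q^2. \]
By Addendum \ref{add2} again, the kernel of $\rho^!$ in degree $4$ is $Re_q$. Comparing leading terms, the displayed class equals $-\frac14e_q$ for every $j$. Thus $s_jy_j$ is independent of $j$, which forces $s_j=0$. This gives the formula for $e_q$. The construction of $e_q$ commutes with change of ring, so the formula holds over any field of characteristic other than $2$.

Set $q=1$ and work over $\mathbb Q$. By \eqref{products}, multiplication by $c$ has characteristic polynomial $(z+3)^5(z^2-5z-25)$, and $\pt=(c*c-2c-20)/5$. So the eigenvalue of $e_q$ is $3$ where $z=-3$, and is $3-z/5$ at the other two roots. The last two values have product $5$. Hence multiplication by $e_q$ has determinant $3^5\cdot5$, and Corollary \ref{cor}(a) gives the second assertion.

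In characteristic $3$ we have $e_q=qc$. By \eqref{products}, multiplication by $c$ vanishes on the four-dimensional span of the $y_i-y_j$, and has rank two on the complementary span of $1$, $c$ and $\pt$. Its kernel and cokernel therefore have dimension five. By Theorem \ref{main}, $\HF^*(L,L)$ has dimension $10$.
\end{proof}

\end{document}
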